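\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,color}
\newcommand{\ehbar}{\hbar_{\text{eff}}}
\newcommand{\mtn}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\head}[1]{\medskip{\color{blue}\textit{#1.---}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title{Proof of an $\exp(\Gamma t^2)$ diffusion law for a nonlinear $\mathcal{PT}$-symmetric kicked particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle in a box kicked by a $\mathcal{PT}$-symmetric potential and by its own intensity. Its energy has been predicted to grow as $\exp(\beta e^{\alpha t})$, with $\alpha$ proportional to the gain $\gamma$. We prove that the diffusion is super-exponential but follows a different law. With arbitrarily weak jitter of the kick intervals, $\ln\langle p^2(t)\rangle=2\sum_{n<t}\ln(1+g\mtn_n)+O(t^{7/4})$ almost surely, where $\mtn_n$ is the norm and $g$ the coupling. At strong gain this gives $\ln\langle p^2\rangle\approx2\gamma t^2$. If the coupling also has a weakly random profile, then $t^{-2}\ln\langle p^2\rangle$ converges to $\ln I_0(2\gamma)$ whenever the norm is unbounded, where $I_0$ is the modified Bessel function. Without any noise, we prove the strong-gain law at a dense set of quantum resonances. We also show that a double exponential with $\alpha>\ln2$ is impossible for all parameters.
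\end{abstract}

\maketitle

\head{Introduction}
The growth of kinetic energy is the basic measure of transport in a driven quantum system. In the linear kicked rotor it is stopped by dynamical localization~\cite{Casati}. When a mean-field interaction is applied in kicks, simulations show exponential growth instead~\cite{Mieck,Zhao16,Guarneri}. Approximate arguments, based on diffusion~\cite{Zhao16} or on ergodicity~\cite{Guarneri}, indicate that each kick multiplies the energy by $1+Cg^2\mtn^2$.

Gain and loss allow the norm $\mtn$ itself to grow~\cite{Longhi}. Zhao, Zhou, Liu, Tong and Huang~\cite{Source} combined the two effects and discovered super-exponential diffusion (SED). From simulations and an approximate recursion they proposed
\begin{equation}\label{old}
\langle p^2(t)\rangle\propto\exp(\beta e^{\alpha t}),\qquad \alpha=4\gamma ,
\end{equation}
for strong gain $\gamma$ away from resonance. Related behavior was later reported for a complex coupling~\cite{Zhao23}. To our knowledge, no super-exponential lower bound has been proved for these systems.

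In this work we prove SED and determine its law, both for weakly jittered kicks and for periodic kicks at a dense set of resonances. The feedback of the norm on the energy is the mechanism of Ref.~\cite{Source}. The long-time law, however, is $\exp(\Gamma t^2)$. The main difficulty is that a kick pumps energy only if the density oscillates on the scale of the current wavelength. We show that every state in a box does so at most times.

\head{Model}
We use the Hamiltonian of Ref.~\cite{Source},
\begin{equation}
{\rm H}=\frac{p^2}{2}+\Big[K(\cos x+i\lambda\sin x)+g_0|\psi|^2\Big]\sum_n\delta(t-t_n),
\end{equation}
with hard walls at $x=\pm\pi$, $p=-i\ehbar\partial_x$, and $K,\lambda,g_0>0$. Put
\[
\kappa=K/\ehbar,\qquad\gamma=K\lambda/\ehbar,\qquad g=g_0/\ehbar .
\]
Set $y=(x+\pi)/2$ and extend $\psi$ to an odd function on $\T=\mathbb R/2\pi\mathbb Z$. Then $\sin x$ becomes the Lipschitz function $\sigma(y)=-\sin2|y|$ for $|y|\le\pi$, and $\sigma(y+\pi)=-\sigma(y)$. With $t$ now counting kicks, the evolution is
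\begin{equation}\label{map}
\phi_t=e^{\gamma\sigma+i\kappa\cos2y-ig|\psi_t|^2}\psi_t,\qquad
\psi_{t+1}=S(\tau_{t+1})\phi_t .
\end{equation}
Here $S(\tau)e^{iny}=e^{-i\tau n^2}e^{iny}$ and $\tau_n=\ehbar(t_n-t_{n-1})/8$. The initial state is any nonzero odd function in the Sobolev space $H^1$.

Measures on $\T$ and $\T^2$ are normalized to one, $\|\cdot\|$ is the $L^2(\T)$ norm, and a prime means $\partial_y$. We write
\[
\mtn_t=\|\psi_t\|^2,\qquad P_t=\|\psi_t'\|/\|\psi_t\|\ge1 .
\]
The normalized mean square momentum is $\langle p^2(t)\rangle=\ehbar^2P_t^2/4$. Let $\Gamma_-$ and $\Gamma_+$ be the lower and upper limits of $t^{-2}\ln\langle p^2(t)\rangle$.

\emph{Periodic} driving means $\tau_t=\ehbar/8$. \emph{Jittered} driving means that the $\tau_t$ are independent and have densities on $\T$ bounded by some $D<\infty$. Intervals drawn uniformly from $[1-\delta,1+\delta]$ are an example, for any $\delta\in(0,1)$.

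In Theorem 2 only, the coupling is also \emph{rough}: $g$ is replaced by $g_t(y)=g+\xi_t(y)$. The $\xi_t$ are real, even, independent and identically distributed, and independent of the intervals. We assume $|\xi_t|\le g/2$, a fixed Lipschitz bound, and a joint density for the values at any four distinct points of $(0,\pi)$. A cubic polynomial in $x$ with independent, uniform, arbitrarily small coefficients is an example.

\head{Main results}
The first result expresses the energy through the history of the norm.

\step{Theorem 1} \textit{For jittered driving the following hold almost surely.}

\textit{(a) For all parameters and every initial state,}
\begin{equation}\label{law}
\ln\langle p^2(t)\rangle=2\sum_{n<t}\ln(1+g\mtn_n)+O(t^{7/4}).
\end{equation}

\textit{(b) For $\varepsilon\in(0,1)$ there is $\gamma_*$, depending only on $\varepsilon$ and $D$, such that $\gamma\ge\gamma_*$ implies}
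\begin{equation}\label{strong}
2\gamma(1-\varepsilon)\le\Gamma_-\le\Gamma_+\le2\gamma .
\end{equation}

\textit{(c) If the $\tau_t$ are uniform on $\T$, then $0<\Gamma_-\le\Gamma_+\le2\gamma$ for every $\gamma>0$.}

\smallskip
With a rough coupling the constant can be found at any gain. It does not depend on $\kappa$, on $g$, or on the strength of the noise.

\step{Theorem 2} \textit{For jittered driving and rough coupling, almost surely on the event $\mathcal U=\{\sup_t\mtn_t=\infty\}$,}
\begin{equation}\label{exact}
\lim_{t\to\infty}\frac{\ln\langle p^2(t)\rangle}{t^2}=\lim_{t\to\infty}\frac{\ln\mtn_t}{t}=\ln I_0(2\gamma).
\end{equation}
\textit{The event $\mathcal U$ has probability one under the hypotheses of Theorem 1(b) or 1(c). In general its probability tends to one as $\mtn_0\to\infty$.}

\smallskip
The last two results need no randomness.

\step{Theorem 3} \textit{Let the driving be periodic with $\ehbar=4\pi r/s$, where $r,s$ are odd and coprime and $s$ is squarefree. Start from the ground state, and fix $K$, $g_0$ and $\varepsilon\in(0,1)$. Then Eq.~\eqref{strong} holds for all sufficiently large $\lambda$.}

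\step{Theorem 4} \textit{(a) For all parameters and all kick intervals, $\ln\langle p^2(t)\rangle\le C2^t$. (b) For periodic driving, $\Gamma_+\le2\gamma$ whenever $\ehbar/\pi$ is rational. For fixed $K,\lambda,g_0,\psi_0$, one also has $\Gamma_-\le2\gamma$ on a dense $G_\delta$ set of $\ehbar$.}

\smallskip
The resonances of Theorem 3 are dense. They include $\ehbar=4\pi$, where Ref.~\cite{Source} expected no SED. In a box, free motion at that value mixes $x$ with $-x$, and this is enough.

Theorem 4(a) excludes Eq.~\eqref{old} as a long-time law whenever $4\gamma>\ln2$. The discrepancy can be traced to the continuous-time limit in Ref.~\cite{Source}, which replaces $\ln(1+Cg^2\mtn^2)$ by $Cg^2\mtn^2$. That is accurate only while $g\mtn\ll1$. Keeping the logarithm, their recursion itself suggests Eq.~\eqref{law}. Our theorems do not contradict a double-exponential fit near the onset of SED.

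\head{Theoretical analysis}
Constants $C,c>0$ never depend on $t$. In almost sure statements they may depend on the realization. A \emph{free wave} is a function $v(\tau,y)=\sum_nc_ne^{i(ny-n^2\tau)}$ with $\sum|c_n|^2<\infty$.

We use two published theorems. The first, due to Guth, Maldague and Wang~\cite{GMW}, says that a free wave with frequencies $|n|\le N$, $N\ge2$, obeys
\begin{equation}\label{GMW}
\|v\|_{L^6(\T^2)}\le C(\ln N)^{c_0}\|v\|
\end{equation}
with absolute constants $C,c_0$.

The second is Nazarov's form of Zygmund's uniqueness theorem~\cite{Nazarov}. Suppose each nonzero integer is a difference of two frequencies of $f\in L^2(\T)$ in at most one way. Then, for every $a>0$ and every set $E$ of positive measure,
\[
\|f\|^2\le\exp\big(C_a|E|^{-2-a}\big)\int_E|f|^2 .
\]
We take $a=1$. It follows that every free wave satisfies
\begin{equation}\label{small}
\big|\{(\tau,y):|v|<b\|v\|\}\big|\le\omega(b):=C(\ln 1/b)^{-1/3},\qquad 0<b<1 .
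\end{equation}
Indeed, let $v$ be a finite sum. The function $f(y)=v(-My,y)$ has frequencies $n+Mn^2$, whose nonzero differences are distinct for large integers $M$. Choosing $E=\{|f|<b\|f\|\}$ gives the bound for $f$. As $M\to\infty$, the distribution of $f$ converges weakly to that of $v$. Upper bounds on the measure of an open set survive weak limits, so Eq.~\eqref{small} holds for finite sums and then for their $L^2$ limits.

\step{A. One kick, and proof of Theorem 4}
Put $u=\psi_t/\|\psi_t\|$, $\rho=|u|^2$ and $\chi=e^{-i\mtn_tg_t\rho}u$, where $g_t=g$ unless the coupling is rough. The linear part of the kick and its inverse are bounded on $L^2$ and on $H^1$. Odd functions obey $\|f\|\le\|f'\|$. Hence, up to constant factors,
\begin{equation}\label{kick}
P_{t+1}\asymp\|\chi'\|=\|u'-i\mtn_t(g_t\rho)'u\| .
\end{equation}
Let $Z_t=(\|\rho u'\|+\|\rho u\|)/P_t$. Since $|\rho'|\le2|u||u'|$, we have $\|\chi'\|\le P_t(1+C\mtn_tZ_t)$.

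Conversely, $u=e^{i\mtn_tg_t|\chi|^2}\chi$ gives $|u'|\le|\chi'|+C\mtn_t\rho(|\chi'|+|\chi|)$. Multiplying by $|u'|$ and integrating, we get $P_t\le\|\chi'\|(1+C\mtn_tZ_t)$. So the increment $d_t=\ln(P_{t+1}/P_t)$ obeys
\begin{equation}\label{two}
|d_t|\le\ln(1+g\mtn_tZ_t)+C .
\end{equation}

Now $\mtn_t\le\mtn_0e^{2\gamma t}$. Also $Z_t\le2\|\rho\|_\infty\le CP_t$, because $\rho(0)=0$ and $\int|\rho'|\le2P_t$. Therefore $\ln P_{t+1}\le2\ln P_t+2\gamma t+C$. Dividing by $2^{t+1}$ and summing proves Theorem 4(a).

If $\ehbar/\pi$ is rational, $e^{-i\tau n^2}$ has some period $m$ in $n$. Then $S(\tau)$ acts as a unitary matrix on each vector $(\psi(y+2\pi l/m))_{l\bmod m}$, as in Ref.~\cite{Guarneri}. A kick multiplies the length of this vector by at most $e^\gamma$. Thus $\mtn_tZ_t\le2\|\psi_t\|_\infty^2\le Ce^{2\gamma t}$, and Eq.~\eqref{two} gives $\Gamma_+\le2\gamma$.

Each $P_t$ is continuous in $\ehbar$. So, for each $k$, the set of $\ehbar$ with $\ln\langle p^2(t)\rangle<(2\gamma+1/k)t^2$ for some $t\ge k$ is open and dense. Intersecting over $k$ proves Theorem 4(b). \hfill$\square$

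\step{B. Two properties of free waves}
In both lemmas $u$ is an odd free wave with $\|u\|=1$ and $\|u'\|=P$, and $\rho=|u|^2$. All constants are absolute. The first lemma says that the density is rarely much too peaked.

\step{Lemma 1} \textit{Every free wave $v$ satisfies $\|\rho v\|_{L^2(\T^2)}\le C\ln^{c_1}(2+P)\,\|v\|$.}

\textit{Proof.} We use Bourgain's localization argument~\cite{Bourgain}. Let $u_j$ be the part of $u$ with $2^{j-1}\le|n|<2^j$. For $j\ge k$, cut the spectrum of $v$ into intervals $I$ of length $2^j$. The products $u_ju_kv_I$ have boundedly overlapping spectra in $y$. By Galilean invariance, Eq.~\eqref{GMW} applies to each $v_I$ with $N=2^j$. H\"older's inequality then gives
\[
\|u_ju_kv\|_{L^2(\T^2)}\le Cj^{3c_0}\|u_j\|\|u_k\|\|v\| .
\]
Sum over $j\ge k$, using $\|u_j\|\le\min(1,2^{1-j}P)$ and $|\rho v|=|u^2v|$. \hfill$\square$

\smallskip
The second lemma is the key step. It says that the density is rarely smooth, however the energy is distributed over scales.

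\step{Lemma 2} \textit{For $0<\epsilon<1$, the set $B=\{\tau:\|\rho'(\tau,\cdot)\|<\epsilon P\}$ has measure at most $C(\ln1/\epsilon)^{-1/3}$.}

\textit{Proof.} We show that, for times in $B$, the wave is locally close to a single plane wave. This conflicts with Eq.~\eqref{small}, by which left and right movers are both present at most points.

By approximation in $H^1$ we may assume that $u$ is a finite sum. We may also assume that $\epsilon$ is small. Write
\[
\epsilon=\eta^4,\qquad\eta=b^{26},\qquad R=b^{-4}.
\]

\emph{Step 1: an inequality in time.} For a trigonometric polynomial $f(\tau)$ and $\theta>0$,
\begin{equation}\label{interp}
\int_B|\dot f|^2\le\theta^{-2}\int_B|f|^2+2\theta\int_\T|\dot f||\ddot f| .
\end{equation}
It suffices to treat real $f$. Let $h$ be $f\dot f$ truncated to the interval $[-\theta\dot f^2,\theta\dot f^2]$. It is Lipschitz and periodic. On $G=\{|f|<\theta|\dot f|\}$ we have $\dot h\ge\dot f^2-\theta|\dot f\ddot f|$. Almost everywhere off $G$ we have $|\dot h|\le2\theta|\dot f\ddot f|$. Since $\int\dot h=0$, we get $\int_G\dot f^2\le2\theta\int|\dot f\ddot f|$. Off $G$, $\dot f^2\le f^2/\theta^2$. This proves Eq.~\eqref{interp}.

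\emph{Step 2: the current is smooth on $B$.} Let $j={\rm Im}\,\bar uu'$. Its Fourier coefficients in $y$ are
\[
j_k=\sum_{n-l=k}\frac{n+l}{2}\,c_n\bar c_l\,e^{-ik(n+l)\tau},\qquad\text{and}\qquad\dot\rho_k=-2ikj_k .
\]
Oddness gives $j_0=\sum n|c_n|^2=0$. For $k\ne0$ the time frequencies in the sum are distinct. Parseval's identity and $(n+l)^4\le2k^4+32n^2l^2$ give
\[
\sum_k\int|j_k|^2\le\frac{P^2}{2},\qquad
\sum_{|k|>\eta P}k^{-4}\int|\partial_\tau j_k|^2\le\frac{9P^2}{\eta^2}.
\]
Apply Eq.~\eqref{interp} to $\rho_k$ with $\theta=\eta^3/k^2$, divide by $4k^2$, and sum. By Cauchy--Schwarz,
\begin{equation}\label{jhigh}
\sum_{|k|>\eta P}\int_B|j_k|^2\le\frac{\epsilon^2P^2}{4\eta^6}+2\eta^3\frac{P}{\sqrt2}\frac{3P}{\eta}\le5\eta^2P^2 .
\end{equation}

\emph{Step 3: typical points.} For $(\tau,y)\in B\times\T$ put $U(z)=u(\tau,y+z/P)$, $z\in\mathbb R$. Norms in $z$ use Lebesgue measure. Let $Q=\bar UU_z$, which equals $(\rho'/2+ij)/P$ at $y+z/P$. Let $J=P^{-1}\sum_{|k|\le\eta P}j_ke^{iky}$, a real number. By the definition of $B$ and Step 2,
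\[
\int_{B\times\T}|Q(z)-iJ|^2\le C\eta^2(1+z^2).
\]

Fix a smooth function $0\le\mu\le1$ that vanishes on $(-\infty,\frac14]$ and equals one on $[\frac12,\infty)$. Put $M_\pm=\mu(\mp i\partial_z)$. Then $M_\pm U_z$ are the values at $y+z/P$ of two free waves. Each has squared norm at least $3/8$, because the modes $|n|<P/2$ carry at most a quarter of $P^2$ and $|c_{-n}|=|c_n|$.

Outside a subset of $B\times\T$ of measure $C[b+\omega(2b)]$, all of the following hold:

(i) $\|Q-iJ\|_{L^2(-R,R)}\le b^{19}$;

(ii) $b\le|U(0)|\le1/b$ and $|J|\le1/b$;

(iii) $\int_{|z|>R}|U_z|z^{-2}dz\le b^3$;

(iv) $\|M_\pm U_z\|_{L^2(-1,1)}\ge b$ for both signs.

\noindent The upper bounds follow from Markov's inequality; for (i), note that $\eta^2R^3=b^{40}$. The lower bound in (ii) is Eq.~\eqref{small}. If (iv) fails, one of the two waves is smaller than $b$ on half of $(-1,1)$. Equation~\eqref{small} and Fubini's theorem bound the measure of such points.

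\emph{Step 4: no point satisfies (i)--(iv).} Suppose one does. Since $(|U|^2)_z=2\,{\rm Re}\,Q$, the density $|U|^2$ stays within $2b^{17}$ of $|U(0)|^2$ on $(-R,R)$. Put $q=J/|U(0)|^2$, so $|q|\le b^{-3}$. Then
\[
U_z/U=Q/|U|^2=iq+w(z),\qquad\|w\|_{L^2(-R,R)}\le Cb^{10}.
\]
Thus $U=U(0)\exp(iqz+\int_0^zw)$, with $|\int_0^zw|\le Cb^8$ on this interval. The function $F=U_z-iqU(0)e^{iqz}$ therefore has $\|F\|_{L^2(-R,R)}\le Cb^2$. By (iii) and $|qU(0)|\le b^{-2}$, it also has $\int_{|z|>R}|F|z^{-2}dz\le Cb^2$.

The operators $M_\pm$ are contractions on $L^2(\mathbb R)$. Their kernels are $O(z^{-2})$ away from zero, since $\mu''$ is integrable. Splitting $F$ at $|z|=R$ gives $\|M_\pm F\|_{L^2(-1,1)}\le Cb^2$. But one of $M_\pm$ annihilates $e^{iqz}$, and for that sign $M_\pm F=M_\pm U_z$. This contradicts (iv) for small $b$.

Hence $|B|\le C[b+\omega(2b)]$ with $b=\epsilon^{1/104}$, which is the claim. \hfill$\square$

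\step{C. Proof of Theorem 1}
Given $\phi_{t-1}$, the numbers $P_t$ and $\mtn_t$ are fixed. The state $u$ is a free wave evaluated at the random time $\tau_t$. A set of times therefore has conditional probability at most $D$ times its measure.

(a) By Lemma 1 and Chebyshev's inequality, $Z_t>t\ln^{c_1}(2+P_t)$ has probability at most $CD/t^2$. By Borel--Cantelli, this happens only finitely often. Theorem 4(a) then gives $\ln Z_t\le Ct$, so Eq.~\eqref{two} gives $\ln P_t=O(t^2)$. This improves the bound to $Z_t\le t^C$ for large $t$. With $a_t=\ln(1+g\mtn_t)=O(t)$, we obtain
\begin{equation}\label{crude}
|d_t|\le a_t+O(\ln t).
\end{equation}

Call kick $t$ \emph{good} if $\|\rho'\|\ge\epsilon_tP_t$, where $\epsilon_t=\exp(-t^{3/4})$. Since
\[
\|\rho'\|^2\le2\int|\rho'||u||u'|\le2\|\rho'u\|P_t ,
\]
a good kick has $\|\rho'u\|\ge\epsilon_t^2P_t/2$. If $g\mtn_t\epsilon_t^2\ge4$, Eq.~\eqref{kick} gives $P_{t+1}\ge cg\mtn_t\epsilon_t^2P_t$. Otherwise $a_t=O(t^{3/4})$. In either case, together with Eq.~\eqref{crude}, $d_t=a_t+O(t^{3/4})$.

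By Lemma 2, kick $t$ is bad with conditional probability at most $CDt^{-1/4}$. By Azuma's inequality, almost surely only $O(t^{3/4})$ of the first $t$ kicks are bad. Each of them has $|d_n-a_n|=O(t)$. Summing the increments proves Eq.~\eqref{law}. In particular $\Gamma_+\le2\gamma$.

(b) Put
\[
X_t=\ln(\mtn_{t+1}/\mtn_t)=\ln\int e^{2\gamma\sigma}\rho\ \in[-2\gamma,2\gamma],
\]
and let $E=\{\sigma\ge1-\varepsilon/3\}$. If $\int_E\rho<b^2|E|/2$, then $|u|<b$ on half of $E$. By Eq.~\eqref{small}, this has conditional probability at most $2D\omega(b)/|E|$. Choose $b=b(\varepsilon,D)$ to make that at most $\varepsilon/6$. The conditional mean of $X_t$ is then at least
\[
2\gamma(1-2\varepsilon/3)+\ln(b^2|E|/2),
\]
which exceeds $2\gamma(1-\varepsilon)$ for large $\gamma$. The strong law for bounded martingale differences gives $\liminf t^{-1}\ln\mtn_t\ge2\gamma(1-\varepsilon)$. Now apply (a).

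(c) The time average of $\rho$ contains only the frequencies $2n$, so it has period $\pi$. Thus $\bar\sigma=\int\sigma\rho$ has conditional mean zero. Jensen's inequality gives $X_t\ge2\gamma\bar\sigma$. With conditional probability at least $2/3$, both $E$ and $E+\pi$ carry mass at least $b^2|E|/2$. On one of these sets $|\sigma-\bar\sigma|\ge2/3$, so strict convexity gives $X_t\ge2\gamma\bar\sigma+c$. The drift of $\ln\mtn_t$ is therefore uniformly positive, and we conclude as in (b). \hfill$\square$

\step{D. Proof of Theorem 2}
Let $\mathbb E_t$ denote expectation given the history up to $\psi_t$. Write $f=\phi_t/\|\phi_t\|=\sum c_ne^{iny}$ and $\Pi_{t+1}=\sum|c_n|^4$. We first show that a strong kick spreads the state over many modes:
\begin{equation}\label{ipr}
\mathbb E_t\Pi_{t+1}\le\varrho(\mtn_t),\qquad\varrho(\mtn)\to0\ \text{ as }\ \mtn\to\infty,
\end{equation}
where $\varrho$ does not depend on the state.

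We have $\Pi_{t+1}=\int_{\T^3}f(y_1)\bar f(y_2)\bar f(y_3)f(y_4)$ with $y_4=y_2+y_3-y_1$, and $|f|\le e^{2\gamma}|u|$. Averaging over $\xi_t$ produces the characteristic function of $(\xi_t(y_i))_{i\le4}$, evaluated at a vector of length at least $\mtn_t\rho(y_1)$. Let $\Omega_L(y_1,y_2,y_3)$ be the supremum of its modulus over vectors of length at least $L$. By the Riemann--Lebesgue lemma and dominated convergence, $\|\Omega_L\|_{L^3}\to0$ as $L\to\infty$.

Young's inequality gives $\int\prod_i|u(y_i)|^{3/2}=\big\||u|^{3/2}*|u|^{3/2}\big\|^2\le1$. Separate the region $\rho(y_1)\le\mtn_t^{-1/2}$, and use H\"older's inequality on the rest. This proves Eq.~\eqref{ipr} with
\[
\varrho(\mtn)=e^{8\gamma}\big(\mtn^{-1/4}+\|\Omega_{\sqrt{\mtn}}\|_{L^3}\big).
\]

\emph{The norm.} The function $e^{2\gamma\sigma}$ has mean $I_0(2\gamma)>1$. It is Lipschitz, so its Fourier series converges absolutely. For $k\ne0$, the coefficients of $|S(\tau)f|^2$ obey
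\[
\int|\rho_k|^2d\tau=\sum_n|c_n|^2|c_{n-k}|^2\le\Pi_{t+1}.
\]
Therefore $\mathbb E_t|e^{X_{t+1}}-I_0(2\gamma)|\le C\varrho(\mtn_t)^{1/2}$. So $\mathbb E_tX_{t+1}\to\ln I_0(2\gamma)$ uniformly as $\mtn_t\to\infty$.

Choose $\mtn_*$ above which this drift exceeds half its limit. Suppose the norm exceeds $\mtn_*e^M$ at a stopping time. Azuma's inequality, summed over later times, shows that the probability of ever falling below $\mtn_*$ tends to zero as $M\to\infty$. Hence, almost surely on $\mathcal U$, the norm eventually stays above $\mtn_*$. The martingale strong law then gives $\mtn_t\to\infty$, and applied again it gives $t^{-1}\ln\mtn_t\to\ln I_0(2\gamma)$.

The same estimate shows that the probability of $\mathcal U$ tends to one as $\mtn_0\to\infty$. The norm estimates in parts (b) and (c) of Sec.~C did not use the coupling, so in those cases $\mathcal U$ has probability one.

\emph{The energy.} The proof of Eq.~\eqref{crude} is unchanged. Fix $\epsilon$, and now call kick $t$ good if
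\[
\|\rho'\|\ge\epsilon P_t\qquad\text{and}\qquad\|g_t'\rho u\|\le g\epsilon^2P_t/8 .
\]
Then $\|(g_t\rho)'u\|\ge g\epsilon^2P_t/8$, so $d_t=a_t+O(\ln t)$ as before.

By Lemma 1, the second condition fails with probability at most $C_\epsilon/P_t$, given $\phi_{t-1}$. At least three quarters of the mass lies in $0<|n|\le2P_t$, so $1/P_t\le8\Pi_t$. By Eq.~\eqref{ipr}, the failure probability given $\psi_{t-1}$ thus tends to zero on $\mathcal U$. With Lemma 2 and the strong law, bad kicks have upper density at most $C(\ln1/\epsilon)^{-1/3}$. Letting $\epsilon\to0$ gives Eq.~\eqref{law} with error $o(t^2)$, and Eq.~\eqref{exact} follows. \hfill$\square$

\step{E. Proof of Theorem 3}
Here an invariant cone replaces randomness, as it does for standard maps with growing kick strength~\cite{Blumenthal}. The upper bound is Theorem 4(b). In the one-step estimates below, constants are independent of $\gamma$, and $o(\cdot)$ refers to $\gamma\to\infty$ uniformly in $t$.

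\emph{Reduction to $m$ sites.} Put $m=2s$, so that $\tau=\pi r/m$. Free motion couples the $m$ sites $y_j=y+2\pi l_j/m$, where $l_j$ runs over the residues modulo $m$. Completing the square in the Gauss sum shows that its matrix is
\[
F_{ij}=F_0\,e^{i\pi\bar r(l_i-l_j)^2/m},\qquad r\bar r\equiv1\ ({\rm mod}\ 2m).
\]
Unitarity gives $|F_0|^2=1/m$. Put $\nu_{ij}=F_{ij}/F_{i1}$. Since $m$ is squarefree, $\nu_{22}/\nu_{12}=e^{-2\pi i\bar r(l_1-l_2)^2/m}\ne1$.

Two distinct translates of $\sigma$ agree on an interval only if they differ by $\pm\pi/2$. This cannot occur here, because $4\nmid m$. We can therefore choose a closed interval $Y$ near the maximum $y=3\pi/4$, on which no site equals $0$ or $\pi$, and label the sites so that $\sigma_j=\sigma(y_j)$ satisfy
\[
\sigma_1>\sigma_2>\dots>\sigma_m=-\sigma_1,\qquad\sigma_1\ge1-\varepsilon/2 .
\]

Define
\[
A=|\phi_t(y_1)|^2,\qquad\zeta_j=\frac{\phi_t(y_j)}{\phi_t(y_1)},\qquad H_i=1+\sum_{j\ge2}\nu_{ij}\zeta_j,\qquad\Delta_i=\frac Am\big(|H_i|^2-|H_1|^2\big).
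\]
With $+$ marking time $t+1$, Eq.~\eqref{map} becomes
\begin{equation}\label{fiber}
A^+=\frac{e^{2\gamma\sigma_1}}{m}A|H_1|^2,\qquad
\zeta_i^+=b_i\,e^{i\kappa(\cos2y_i-\cos2y_1)}\,\frac{F_{i1}H_i}{F_{11}H_1}\,e^{-ig\Delta_i},
\end{equation}
where $b_i=e^{\gamma(\sigma_i-\sigma_1)}$. Both $b_2$ and $b_j/b_2$, $j\ge3$, are exponentially small in $\gamma$. By induction, $|\zeta_j|\asymp b_j$ and $H_i=1+O(b_2)$ on $Y$ at all times. As $\sigma_1+\sigma_2\ge0$, it follows that
\begin{equation}\label{big}
gAb_2\ge c\Lambda^t,\qquad\Lambda=e^{2\gamma(1-\varepsilon/2)}/(2m).
\end{equation}

\emph{The cone.} Let $\Theta$ be a continuous argument of $\zeta_2$, and consider the condition
\begin{equation}\label{cone}
\gamma+|A'/A|+|(\ln|\zeta_2|)'|\le|\Theta'|/\gamma,\qquad\max_j|\zeta_j'/\zeta_j|\le\gamma|\Theta'| .
\end{equation}
Where it holds, $H_i'=i\nu_{i2}\zeta_2\Theta'+o(b_2|\Theta'|)$, and hence
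\[
\Delta_i'=\frac{2A\Theta'}{m}\Big({\rm Re}\big[i(\nu_{i2}-\nu_{12})\zeta_2\big]+o(b_2)\Big).
\]
Equation~\eqref{fiber} also gives $(\ln\zeta_i^+)'=-ig\Delta_i'+O(|\Theta'|)$ and $(\ln A^+)'=O(|\Theta'|)$.

Suppose in addition that $t\ge1$ and that $\Theta$ lies in the window $|\sin(\Theta+\arg(\nu_{22}-\nu_{12}))|\ge\frac12$. Then $|\Delta_2'|\asymp Ab_2|\Theta'|$ and $|\Delta_i'|\le C|\Delta_2'|$. By Eq.~\eqref{big}, $|(\Theta^+)'|\ge c\Lambda^t|\Theta'|$. The $\Delta_i$ are real and $\Lambda\gg\gamma$, so Eq.~\eqref{cone} holds again at time $t+1$.

\emph{Counting.} Call a subinterval of $Y$ \emph{full} at time $t$ if Eq.~\eqref{cone} holds on it and $\Theta$, which is then monotone, changes by $2\pi$. It contains a piece on which $\Theta$ crosses a component of the window, of length $2\pi/3$. This piece contains at least $c\Lambda^t$ non-overlapping intervals that are full at time $t+1$.

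So, once a full interval exists, $\int_Y|\Theta'|\ge\exp[\frac12t^2\ln\Lambda-O(t)]$. On the other hand, $|\Theta'|\le\sum_{j=1,2}|\phi_t'(y_j)/\phi_t(y_j)|$. At fixed $\gamma$ the denominators are bounded below uniformly in $t$, and $\|\phi_t\|=e^{O(t)}$. Hence $\ln P_{t+1}\ge\frac12t^2\ln\Lambda-O(t)$. This gives $\Gamma_-\ge\ln\Lambda\ge2\gamma(1-\varepsilon)$ for large $\gamma$.

\emph{The first full interval.} The ground state is $\psi_0=\pi^{-1/2}\sin y$. Up to a constant phase, $\phi_0=\psi_0e^{\gamma\sigma+i\tilde\kappa\cos2y}$ with $\tilde\kappa=\kappa+g/2\pi>0$.

Suppose $s\ge3$. The diagonal terms in $\Delta_i$ cancel, because $|\nu_{ij}|=1$. So at $t=0$ we have $\Delta_i=e^{\gamma(\sigma_1+\sigma_2)}[h_i+o(1)]$, with a remainder small in $C^1$, where
\[
h_i=\frac{2}{\pi m}\sin y_1\sin y_2\,{\rm Re}\big[(\nu_{i2}-\nu_{12})e^{i\tilde\kappa(\cos2y_2-\cos2y_1)}\big].
\]
The site $y_1+\pi$ is $y_m$, which differs from $y_2$. The phase in $h_2$ is therefore not constant, and the analytic function $h_2$ is not identically zero. Also $\sigma_1+\sigma_2$ is positive and is a linear combination of $\sin2y$ and $\cos2y$, so it is not constant.

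Shrink $Y$, independently of $\gamma$, so that $h_2$ and $(\sigma_1+\sigma_2)'$ do not vanish on it. Then $|\Delta_2'|\asymp\gamma e^{\gamma(\sigma_1+\sigma_2)}$ and $|\Delta_i'|\le C|\Delta_2'|$. All other factors in Eq.~\eqref{fiber} have logarithmic derivatives $O(\gamma)$. So Eq.~\eqref{cone} holds on $Y$ at $t=1$, and $Y$ contains a full interval.

Suppose $s=1$. Then $\nu_{12}=-\nu_{22}=\pm i$, and $\zeta_2=-e^{-2\gamma\sigma_1}$ at $t=0$. Direct substitution gives $\Delta_2=0$ at $t=0$, and $|\Delta_2|=\frac2\pi\sin^2y_1\sinh2\gamma\sigma_1$ at $t=1$. Choose $Y$ with $\sigma_1'\ne0$. The same argument then gives a full interval at $t=2$. \hfill$\square$

\head{Experimental realization}
Reference~\cite{Source} proposed a waveguide containing a stack of gain--loss gratings and Kerr layers. In such a stack, our jitter corresponds to errors in the layer spacing, and our roughness to variations in the thickness of the Kerr layers. Equation~\eqref{law} relates two measurable quantities: the angular width of the beam after $t$ layers, and the power transmitted through each earlier layer.

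The theorems concern ideal delta kicks at long times. In a real device the thin-layer and paraxial approximations will fail as the momentum grows. Already in the Hermitian problem, a finite kick duration has been found to slow the spreading~\cite{Duval}.

\head{Summary}
We have proved SED for the nonlinear $\mathcal{PT}$-symmetric kicked particle, with $\ln\langle p^2\rangle$ quadratic in time. At strong gain the coefficient is $2\gamma[1-o(1)]$, both with arbitrarily weak timing jitter and at a dense set of resonances without noise. With jitter and a weakly rough coupling it equals $\ln I_0(2\gamma)$ whenever the norm is unbounded.

Two questions remain open. For strictly periodic driving away from resonance, we have proved only the upper bounds of Theorem 4. We also do not know whether timing jitter alone yields the exact constant in Eq.~\eqref{exact}.

\end{document}
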